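\documentclass{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\title{Generic Non-Existence of Compact Cayley Submanifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a compact Cayley submanifold whose non-empty boundary lies on a submanifold~$W$, which it meets orthogonally. Ohst proved that only finitely many such submanifolds lie near~$X$ after a generic perturbation of the $\Spin(7)$-structure or of~$W$. We give a short proof of a stronger statement: for an open dense set of perturbations there are none. The reason is that three of the four boundary conditions already control all derivatives of first order. We also give a short proof of Ohst's theorem that closed Cayley submanifolds generically form a smooth moduli space.
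\end{abstract}

\section{Introduction}

A $\Spin(7)$-structure on an $8$-manifold~$M$ is a $4$-form~$\Phi$ modelled at every point on the Cayley form of~$\R^8$. It determines a metric, and a $4$-dimensional submanifold is called Cayley if $\Phi$ restricts to its volume form. These submanifolds go back to Harvey and Lawson \cite{HL82}. When $\Phi$ is closed they minimise volume, and the holonomy of~$M$ lies in $\Spin(7)$; see \cite{Joy00}.

McLean \cite{McL98} showed that the deformations of a closed Cayley submanifold are governed by an operator~$D$ of Dirac type; a recent account that allows torsion is \cite{Eng23}. For calibrated submanifolds with boundary, one confines the boundary to a given submanifold~$W$, the \emph{scaffold}. The special Lagrangian case is due to Butscher \cite{But03}, the coassociative case to Kovalev and Lotay \cite{KL09}, and the associative case to Gayet and Witt \cite{GW11}, with genericity results by Gayet \cite{Gay14}. Kovalev \cite{Kov19} surveys the subject.

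The Cayley case was treated by Ohst \cite{Ohs14}. He embeds the first-order boundary problem into one of second order, and proves that the latter is elliptic and has index~$0$. He then computes its linearisation in the parameters, proves surjectivity, and applies the Sard--Smale theorem. It follows that the moduli space is generically finite.

In this article, we keep the first-order problem and use the fact that it is overdetermined. A linear map of rank one never satisfies the linearised Cayley equation, so the gradients of three components of a solution control the gradient of the fourth. One of the four boundary conditions can therefore be dropped on an open set without losing the Schauder estimate. The solutions still depend on finitely many parameters, whereas the dropped condition can be perturbed in infinitely many directions. Hence most perturbations admit no solution. No second-order boundary problem, index computation or Sard--Smale theorem is needed, and we never compute the terms of order~$0$ in the linearisation.

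Section~\ref{sec:prelim} sets up the deformation map. In Section~\ref{sec:closed} we recover \cite[Theorem~1.1]{Ohs14} from Sard's theorem in finite dimensions.

\begin{theorem} \label{thm:intro-closed}
Let $X$ be a closed Cayley submanifold of $(M, \Phi)$.

For all $\Psi$ in an open dense set of $\Spin(7)$-structures near~$\Phi$, the $\Psi$-Cayley submanifolds near~$X$ form a smooth manifold of dimension $\ind D$, possibly empty.
\end{theorem}

Section~\ref{sec:boundary} contains the main results. They are \cite[Theorems~1.3 and~1.4]{Ohs14} with ``finite'' improved to ``empty'' and ``residual'' improved to ``open and dense''. In both, $X$ is a compact Cayley submanifold of $(M, \Phi)$, and $W$ is a submanifold that contains $\partial X \neq \emptyset$ and meets $X$ orthogonally.

\begin{theorem} \label{thm:intro-spin7}
For all $\Psi$ in an open dense set of $\Spin(7)$-structures near~$\Phi$, no $\Psi$-Cayley submanifold near~$X$ has its boundary on~$W$ and meets $W$ orthogonally in the metric of~$\Psi$.
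\end{theorem}

\begin{theorem} \label{thm:intro-scaffold}
For all $W'$ in an open dense set of local deformations of~$W$, no Cayley submanifold near~$X$ has its boundary on~$W'$ and meets $W'$ orthogonally.
\end{theorem}

\begin{remarks}
The variants in \cite[Remarks~1.5]{Ohs14} come out of the same proof.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item In Theorems~\ref{thm:intro-closed} and~\ref{thm:intro-spin7}, the metric may be kept fixed.
\item In Theorem~\ref{thm:intro-spin7}, one may work among torsion-free structures if $\Phi$ is torsion-free.
\item In Theorem~\ref{thm:intro-scaffold}, one may require $\partial X \subseteq W'$ if $\dim W \ge 4$. If $\dim W = 3$, this leaves nothing to vary; see Section~\ref{subsec:dim3}.
\item The structure and the scaffold may be varied together.
\end{enumerate}
\end{remarks}

The perturbations we use (rotating the structure, tilting the scaffold, and pulling back by diffeomorphisms) are those of \cite{Ohs14}, which builds on \cite{Gay14}. Our dimension count is a simple case of Henry's transversality theorem for semi-Fredholm maps \cite[Chapter~5]{Hen05}, and we prove it directly. The absence of rank-one solutions is the infinitesimal form of the fact that a $3$-plane lies in only one Cayley plane \cite{HL82}. Dimler and Lee \cite{DL25} use facts of this kind to prove uniqueness in the Plateau problem. The new step is Proposition~\ref{prop:key}. We end with an explicit example in Section~\ref{sec:example}.

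\section{Preliminaries}
\label{sec:prelim}

In this section we recall the linear algebra of Cayley planes and write down the deformation map. Fix $2 \le k \le \infty$ and $0 < \beta < \alpha < 1$, and read $\CC^{\infty,\alpha}$ as $\CC^\infty$. The manifold~$M$ is smooth, $\Phi$ is of class $\CC^{k,\alpha}$ with metric~$g$, and $X$ and $W$ are of class $\CC^{k+1,\alpha}$. Auxiliary choices are made of class $\CC^{k,\alpha}$.

\subsection{Cayley Planes}

We use the following standard facts from \cite[Chapter~IV]{HL82}, with the conventions of \cite[Section~2]{Ohs14}. At each point, $\Phi$ determines a bilinear cross product $v \times w \in \Lambda^2 T^*M$ with $\abs{v \times w} = \abs{v \wedge w}$, and a $4$-form $\tau_\Phi$ with values in $\Lambda^2 T^*M$. Both are natural under linear isomorphisms. A $4$-plane is Cayley precisely when $\tau_\Phi$ vanishes on it, and the Cayley planes form a homogeneous submanifold of codimension~$4$ in the Grassmannian. If $(e_1, \dots, e_4)$ is a positive orthonormal basis of a Cayley plane~$V$ and $v \perp V$, then $\tau_\Phi(v, e_2, e_3, e_4) = e_1 \times v$.

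So the derivative of $\tau_\Phi$ along the Grassmannian at~$V$ is
\[
c(\xi) := \sum_{i=1}^4 \tau_\Phi(e_1, \dots, \xi e_i, \dots, e_4) = \sum_{i=1}^4 e_i \times \xi e_i , \qquad \xi \in \Hom(V, V^\perp) .
\]
In particular,
\begin{equation} \label{eq:symbol}
\abs{c(a \otimes v)} = \abs{a} \, \abs{v} \qquad \text{for } a \in V^*, \ v \in V^\perp .
\end{equation}
The image of~$c$ has dimension at least~$4$ by~\eqref{eq:symbol}, and at most~$4$ because $\tau_\Phi$ vanishes in codimension~$4$. Taking $V = T_x X$, these images form a vector bundle $E \to X$ of rank~$4$.

\subsection{The Deformation Map}

Let $N$ be the normal bundle of~$X$. If $\partial X \ne \emptyset$, let $u$ be the inward unit conormal of~$X$. Meeting $W$ orthogonally means that $u \perp TW$. Hence
\[
TW|_{\partial X} = T\partial X \oplus \nu , \qquad N|_{\partial X} = \nu \oplus K ,
\]
where $\nu := TW \cap N$ has rank $\dim W - 3$ and $K$ is its orthogonal complement.

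We identify a small closed disc bundle $U \subseteq N$ with a subset of~$M$ in such a way that $U \cap \nu$ is a neighbourhood of~$\partial X$ in~$W$. To do so, embed $M$ in a Euclidean space, with nearest-point retractions $r_M$ and $r_W$. The map $q(x, v) := r_W(x + v) - x - v$ on~$\nu$ vanishes to second order at $v = 0$. Extend it to~$N$, keeping this property, and send $(x, v)$ to $r_M(x + v + q(x, v))$. This map is of class $\CC^{k,\alpha}$, its differential along~$X$ is the identity, and it takes $\nu$ into~$W$. Only the part of~$W$ near~$\partial X$ will matter, so we discard the rest. A submanifold that is $\CC^{1,\beta}$-close to~$X$ and has its boundary on~$W$ is then the image $s(X)$ of a small section~$s$ of~$N$ with $\pi_K s = 0$ on~$\partial X$.

Extend the orthogonal projection $\Lambda^2 T^*M|_X \to E$ to a bundle map $\pi \colon \Lambda^2 T^*M|_U \to E$ covering $U \to X$. For a $\Spin(7)$-structure $\Theta$ on~$U$ with metric $g_\Theta$ and a small section~$s$, put
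\[
F(s, \Theta) := \bigl( \pi \, \tau_\Theta(\mathrm{d}s(e_1), \dots, \mathrm{d}s(e_4)), \ \pi_K s|_{\partial X} + H(s, \Theta) \bigr) .
\]
Here $(e_i)$ is a positive orthonormal frame of~$X$. The section $H(s, \Theta)$ of~$\nu$ is defined by $g(H(s, \Theta), v) = g_\Theta(u_s, v)$ for $v \in \nu$, where $u_s$ is the inward $g_\Theta$-unit conormal of $s(X)$ and, on the right, $v$ is regarded as a vertical vector at~$s(x)$. If $s(X)$ is $\Theta$-Cayley, has its boundary on~$W$ and meets $W$ orthogonally for~$g_\Theta$, then $F(s, \Theta) = 0$.

We regard $F(\,\cdot\,, \Theta)$ as a map from a neighbourhood of~$0$ in $\CC^{1,\beta}(N)$ to
\[
\CC^{0,\beta}(E) \oplus \bigl( \CC^{1,\beta}(K) \oplus \CC^{0,\beta}(\nu) \bigr) ,
\]
and write $\norm{\cdot}$ for the norms of these spaces. The conormal of the graph of $\xi \in \Hom(T_x X, N_x)$ is $u + \xi u + O(\abs{\xi}^2)$. So the linearisation of $F(\,\cdot\,, \Phi)$ at~$0$ is $L = (D, B)$, where
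\begin{equation} \label{eq:L}
D\sigma = c(\nabla \sigma) + a_1 \sigma , \qquad B\sigma = \pi_K \sigma + (\pi_\nu \nabla_u \sigma + a_2 \sigma)
\end{equation}
for some bundle maps $a_1 \colon N \to E$ and $a_2 \colon N|_{\partial X} \to \nu$ of class $\CC^{0,\alpha}$. If $X$ is closed, the boundary components are absent and $L = D$. This operator has the same symbol as McLean's operator and the operator~$D$ of \cite{Ohs14}, and hence the same index.

A \emph{family} $\Theta = (\Theta_p)_{p \in P}$ consists of $\Spin(7)$-structures on~$U$ indexed by a closed ball $P \subseteq \R^m$ about~$0$. We measure it as a function on $P \times U$. Given a family $\Theta^0$ of class $\CC^{1,\alpha}$ with $\Theta^0_0 = \Phi$, we write $T$ for the derivative of $p \mapsto F(0, \Theta^0_p)$ at~$0$.

\begin{lemma} \label{lemma:approx}
For every $\eta > 0$ there is $\delta > 0$ such that
\[
\norm{F(s, \Theta_p) - F(s', \Theta_{p'}) - L(s - s') - T(p - p')} \le \eta \, (\norm{s - s'} + \abs{p - p'})
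\]
whenever $\norm{\Theta - \Theta^0}_{\CC^{1,\beta}}$, $\norm{s}$, $\norm{s'}$, $\abs{p}$ and $\abs{p'}$ are at most~$\delta$.
\end{lemma}

\begin{proof}
The term $\pi_K s$ is linear. In a local trivialisation, the other components of $F(s, \Theta_p)(x)$ are smooth functions of $s(x)$, $\partial s(x)$ and $a(p, x, s(x))$, where $a$ lists the coefficients of~$\Theta$ and some fixed $\CC^{1,\alpha}$-functions. Integrate the derivative along the segment $(s_r, p_r)$ from $(s', p')$ to $(s, p)$. This gives a linear expression in $s - s'$, $\partial(s - s')$ and $p - p'$. Its coefficients are averages of smooth functions of $s_r$, $\partial s_r$ and $(a, \partial a)(p_r, x, s_r(x))$.

Replacing $\Theta$ by $\Theta^0$ changes the last functions by $O(\delta)$ in $\CC^{0,\beta}$, because $s_r$ is Lipschitz. For $\Theta^0$, they are bounded in $\CC^{0,\alpha}$ and converge uniformly as $\delta \to 0$, hence in $\CC^{0,\beta}$. So the coefficients converge in $\CC^{0,\beta}$ to those of $L$ and~$T$.
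\end{proof}

\subsection{Rotations}

Let $A$ be a compactly supported $g$-skew endomorphism of~$TM$. If $\Psi$ is a $\Spin(7)$-structure, so is $(\mathrm{e}^A)^* \Psi$, and if $\Psi$ has metric~$g$, so does $(\mathrm{e}^A)^* \Psi$.

\begin{lemma} \label{lemma:rotation}
For any $\chi_1, \dots, \chi_m \in \CC^{k,\alpha}(E)$ there are such endomorphisms $A_p$, linear in $p \in \R^m$, for which the family $\Theta^0_p = (\mathrm{e}^{A_p})^* \Phi$ has $Tp = (\sum_j p_j \chi_j, 0)$.
\end{lemma}

\begin{proof}
Choose sections $\xi_j$ of $\Hom(TX, N)$ with $c(\xi_j) = \chi_j$. Extend $\xi_j - \xi_j^*$ from $TM|_X = TX \oplus N$ to a skew endomorphism $A_j$, and put $A_p := \sum_j p_j A_j$. For a rotation~$R$, naturality gives $\tau_{R^*\Phi}(e_1, \dots, e_4) = R^* \bigl( \tau_\Phi(Re_1, \dots, Re_4) \bigr)$. Since $\tau_\Phi|_X = 0$, the derivative in the direction $A_j$ is $c(\xi_j)$. The metric does not change, so $H(0, \Theta^0_p) = 0$.
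\end{proof}

\section{Closed Cayley Submanifolds}
\label{sec:closed}

In this section $X$ is closed and all data are smooth. The space of $\Spin(7)$-structures carries the $\CC^\infty$-topology.

\begin{theorem}[Theorem~\ref{thm:intro-closed}]
There are $\eps > 0$ and a $\CC^{1,\beta}$-neighbourhood $\mathcal{U}$ of~$\Phi$ with the following property. For all $\Psi$ in an open dense subset of~$\mathcal{U}$, the $\Psi$-Cayley submanifolds $s(X)$ with $\norm{s} < \eps$ are smooth and form a smooth manifold of dimension $\ind D$, possibly empty. The same holds among the structures with metric~$g$.
\end{theorem}

\begin{proof}
Consider triples $(z, \Theta_z, V)$ consisting of a point, a $\Spin(7)$-form and a $4$-plane at that point. Those with $V$ Cayley form a submanifold of codimension~$4$. It lies in the zero set of $\pi \tau_{\Theta_z}|_V$, which near the triples $(x, \Phi_x, T_x X)$ is also a submanifold of codimension~$4$, because $c$ maps onto~$E$. The two therefore agree there. So for small~$s$ and $\Psi$ near~$\Phi$, we have $F(s, \Psi) = 0$ if and only if $s(X)$ is Cayley. By~\eqref{eq:symbol} this equation is elliptic, and its solutions are smooth \cite[Theorem~6.8.1]{Mor66}.

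Choose smooth sections $\chi_1, \dots, \chi_m$ spanning $\coker D$, take $A_p$ from Lemma~\ref{lemma:rotation}, and put $\Theta_p := (\mathrm{e}^{A_p})^* \Psi$. Then $(\sigma, p) \mapsto D\sigma + Tp$ is surjective. Apply Lemma~\ref{lemma:approx} with a small~$\eta$, and choose $\mathcal{U}$ so that $\Theta$ is $\delta$-close to~$\Theta^0$ for $\Psi \in \mathcal{U}$. On the set $\norm{s}, \abs{p} < \delta$, the smooth map $(s, p) \mapsto F(s, \Theta_p)$ is then a submersion, and $\partial_s F$ is Fredholm with index $\ind D$. Put $\eps := \delta/2$. Call $\Psi$ \emph{regular} if $\partial_s F(s, \Psi)$ is surjective at every zero with $\norm{s} \le \eps$. By the Implicit Function Theorem, a regular $\Psi$ has the required property.

\emph{Density.} The zeros of $F(s, \Theta_p)$ form a finite-dimensional manifold, which is separable since it consists of smooth sections. By Sard's theorem, almost every~$p$ is a regular value of its projection to~$\R^m$, and then $\Theta_p$ is regular. Moreover, $\Theta_p \to \Psi$ as $p \to 0$.

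\emph{Openness.} Let $\Psi_j \to \Psi$ in~$\mathcal{U}$, and let $s_j$ be zeros of $F(\,\cdot\,, \Psi_j)$ with $\norm{s_j} \le \eps$ at which $\partial_s F$ is not surjective. Then $F(s_j, \Psi) \to 0$. The Schauder estimate for~$D$ and Lemma~\ref{lemma:approx} give
\[
\norm{s_i - s_j} \le C \bigl( \norm{F(s_i, \Psi) - F(s_j, \Psi)} + \norm{s_i - s_j}_{\CC^0} \bigr) .
\]
A subsequence converges in~$\CC^0$, and hence in $\CC^{1,\beta}$, to a zero of $F(\,\cdot\,, \Psi)$. Surjectivity is an open condition, so $\Psi$ is not regular.
\end{proof}

\section{Compact Cayley Submanifolds with Boundary}
\label{sec:boundary}

In this section $\partial X \neq \emptyset$. We prove the key estimate in Section~\ref{subsec:estimate} and count dimensions in Section~\ref{subsec:count}. It then remains to write down the perturbations, which we do in Sections~\ref{subsec:spin7}--\ref{subsec:torsion-free}.

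Local deformations of~$W$ are written $W_t := \exp_t(W)$, where $t$ is a small normal vector field on~$W$ and $\exp$ belongs to any fixed smooth metric. A \emph{parameter} is a pair $\lambda = (\Psi, t)$ of class $\CC^{k,\alpha}$, and parameters carry the $\CC^{k,\alpha}$-topology. We call $\lambda$ \emph{$\eps$-solvable} if some map $f \colon X \to M$ at $\CC^{1,\beta}$-distance at most~$\eps$ from the inclusion has a $\Psi$-Cayley image that has its boundary on~$W_t$ and meets $W_t$ orthogonally for~$g_\Psi$.

\begin{theorem}[Theorems~\ref{thm:intro-spin7} and~\ref{thm:intro-scaffold}] \label{thm:main}
Let $\mathcal{P}$ be one of the following spaces of parameters:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item all $(\Psi, 0)$;
\item all $(\Psi, 0)$ with $g_\Psi = g$;
\item all $(\Phi, t)$;
\item all $(\Phi, t)$ with $t|_{\partial X} = 0$, provided that $\dim W \ge 4$;
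\item all $(\Psi, t)$;
\item all $(\Psi, 0)$ with $\Psi$ torsion-free, provided that $\Phi$ is torsion-free.
\end{enumerate}
Then there are $\eps > 0$ and a neighbourhood of $\lambda_0 := (\Phi, 0)$ in~$\mathcal{P}$ in which the $\eps$-solvable parameters form a closed, nowhere dense set.
\end{theorem}

This covers the regularity assumptions of \cite[Sections~4.4--4.6]{Ohs14}. It also applies to more submanifolds, since they need only be $\CC^{1,\beta}$-close to~$X$ rather than $\CC^{2,\alpha}$-close.

\subsection{Three Boundary Conditions Suffice}
\label{subsec:estimate}

We use the Schauder estimate for a scalar function in divergence form \cite[Section~9]{ADN59}. Let $f \in \CC^{1,\beta}$ be a function on the half-space $\{x_1 \ge 0\}$ that is supported in the unit ball. If $\Delta f = \operatorname{div} G$ in the interior in the sense of distributions, then
\begin{equation} \label{eq:schauder}
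\norm{f}_{\CC^{1,\beta}} \le C \bigl( \norm{G}_{\CC^{0,\beta}} + \norm{f}_{\CC^0} + b \bigr) ,
\end{equation}
where $b$ is either the $\CC^{1,\beta}$-norm of~$f$ on $\{x_1 = 0\}$ or the $\CC^{0,\beta}$-norm of $\partial_1 f$ there. On the whole space, the same holds without~$b$.

Choose a unit section~$n$ of~$\nu$ if $\dim W \ge 4$, and of~$K$ if $\dim W = 3$, defined on a small open set $O' \subseteq \partial X$. Let $\zeta$ be a function with compact support in~$O'$ that equals~$1$ on a non-empty open set~$O$. A \emph{test function} is a $\CC^{k,\alpha}$-function with compact support in~$O$.

\begin{proposition} \label{prop:key}
The operator $L$ has finite-dimensional kernel and closed image. The test functions~$\varphi$ with $(0, \varphi n) \in \im L$ form a finite-dimensional space.
\end{proposition}

\begin{proof}
We drop one boundary condition on~$O$ by setting $B'\sigma := B\sigma - \zeta \, g(B\sigma, n) \, n$, and claim that
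\begin{equation} \label{eq:key}
\norm{\sigma} \le C \bigl( \norm{D\sigma} + \norm{B'\sigma} + \norm{\sigma}_{\CC^0} \bigr) .
\end{equation}
Near a boundary point~$x$, take an orthonormal frame $(n_1, \dots, n_4)$ of~$N$ whose members lie in $\nu$ or in~$K$ along~$\partial X$, with $n_4 = n$ if $x \in O'$. Write $\sigma = \sum_j \sigma_j n_j$. By~\eqref{eq:L}, for $j = 1, 2, 3$ the $j$-th component of $B'\sigma$ is either $\sigma_j$, or $\partial_u \sigma_j$ plus terms of order~$0$.

Now use a partition of unity, freeze the coefficients, and absorb the terms of order~$0$ by interpolation, in the usual way. This reduces~\eqref{eq:key} to the case where $\sigma$ is supported in the unit ball of the half-space, $u = \partial_1$, and $D = \sum_i I_i \partial_i$ has constant coefficients. Polarising~\eqref{eq:symbol} gives $I_i^* I_j + I_j^* I_i = 2\delta_{ij}$, so
\[
\Delta \sigma = \sum_{i=1}^4 \partial_i (I_i^* D\sigma) .
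\]
Hence \eqref{eq:schauder} bounds $\sigma_1$, $\sigma_2$ and $\sigma_3$ in $\CC^{1,\beta}$ by the right-hand side of~\eqref{eq:key}. For the last component, we have
\[
c(\mathrm{d}\sigma_4 \otimes n_4) = D\sigma - \sum_{j=1}^3 c(\mathrm{d}\sigma_j \otimes n_j) ,
\]
and $a \mapsto c(a \otimes n_4)$ is a linear isometry by~\eqref{eq:symbol}. This bounds $\mathrm{d}\sigma_4$ in $\CC^{0,\beta}$. Interior points are handled by the same argument without boundary terms. So \eqref{eq:key} holds.

As $\norm{B'\sigma} \le C \norm{B\sigma}$, it also holds with $B$ in place of~$B'$. The embedding $\CC^{1,\beta} \to \CC^0$ is compact, so both $(D, B')$ and~$L$ have finite-dimensional kernel and closed image. Finally, if $L\sigma = (0, \varphi n)$, then $\sigma \in \ker (D, B')$. Thus $\varphi n$ lies in the finite-dimensional space $B(\ker (D, B'))$.
\end{proof}

Put $m := \dim \ker L + 1$. By the proposition, we can fix test functions $\varphi_1, \dots, \varphi_m$ such that
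\begin{equation} \label{eq:independent}
(0, \varphi_1 n), \dots, (0, \varphi_m n) \quad \text{are linearly independent in } \coker L .
\end{equation}

\subsection{Counting Dimensions}
\label{subsec:count}

\begin{proposition} \label{prop:count}
Let $\Theta^0$ be a family of class $\CC^{1,\alpha}$ with $\Theta^0_0 = \Phi$ such that $T$ induces an injection $\R^m \to \coker L$. Then there is $\delta > 0$ with the following property. If $\norm{\Theta - \Theta^0}_{\CC^{1,\beta}} \le \delta$, then for almost every~$p$ with $\abs{p} \le \delta$, the equation $F(s, \Theta_p) = 0$ has no solution with $\norm{s} \le \delta$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a bounded projection onto $\ker L$. The operator $(\sigma, p) \mapsto (L\sigma + Tp, \Pi\sigma)$ is injective and has closed image, so
\[
\norm{\sigma} + \abs{p} \le C \bigl( \norm{L\sigma + Tp} + \norm{\Pi\sigma} \bigr) .
\]
Take $\delta$ from Lemma~\ref{lemma:approx} with $\eta = 1/(2C)$. Any two solutions $(s, p)$ and $(s', p')$ then satisfy
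\[
\norm{s - s'} + \abs{p - p'} \le 2C \norm{\Pi s - \Pi s'} .
\]
So the values of~$p$ that occur are the image of a subset of $\ker L \cong \R^{m-1}$ under a Lipschitz map. They form a null set in~$\R^m$.
\end{proof}

We now begin the proof of Theorem~\ref{thm:main}. The $\eps$-solvable parameters form a closed set. Indeed, any sequence of maps~$f$ as in the definition has a subsequence converging in~$\CC^1$, and the distance bound and the three geometric conditions pass to the limit.

To prove that this set is nowhere dense, we will choose $\Theta^0$ as in Proposition~\ref{prop:count}. To every $\lambda \in \mathcal{P}$ near~$\lambda_0$ we will attach parameters $\lambda_p = (\Psi_p, t_p) \in \mathcal{P}$ and diffeomorphisms~$h_p$ with $h_p(W) = W_{t_p}$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\lambda_p \to \lambda$ as $p \to 0$;
\item $h_p \to \mathrm{id}$ in $\CC^{2,\beta}$ as $(\lambda, p) \to (\lambda_0, 0)$;
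\item $\Theta_p := h_p^* \Psi_p$ satisfies $\norm{\Theta - \Theta^0}_{\CC^{1,\beta}} \le \delta$ once $\lambda$ is close enough to~$\lambda_0$.
\end{enumerate}
This suffices. Suppose that $\eps$ and~$p$ are small, $\lambda$ is close to~$\lambda_0$, and $\lambda_p$ is $\eps$-solvable by a map~$f$. By~(ii), $h_p^{-1}(f(X)) = s(X)$ for a section with $\norm{s} \le \delta$, and $F(s, \Theta_p) = 0$. By~(iii) and Proposition~\ref{prop:count}, this happens only for a null set of~$p$. So by~(i), $\lambda$ is a limit of parameters that are not $\eps$-solvable.

\subsection{Varying the Spin(7)-Structure}
\label{subsec:spin7}

Here we prove cases (a) and~(b). Choose sections $w_j \in \CC^{k,\alpha}(N)$, supported near~$\partial X$, whose boundary data are
\[
\begin{cases}
w_j = \varphi_j n & \text{if } \dim W = 3 , \\
w_j = 0, \ \nabla_u w_j = \varphi_j n & \text{if } \dim W \ge 4 .
\end{cases}
\]
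In either case $Bw_j = \varphi_j n$, so
\begin{equation} \label{eq:w}
(Dw_j, 0) \equiv -(0, \varphi_j n) \pmod{\im L} .
\end{equation}
By~\eqref{eq:independent}, the $(Dw_j, 0)$ are independent in $\coker L$. Since $\im L$ is closed, this remains true if we replace $Dw_j \in \CC^{0,\alpha}(E)$ by a $\CC^{0,\beta}$-close section $\chi_j \in \CC^{k,\alpha}(E)$. Take $A_p$ and $\Theta^0$ from Lemma~\ref{lemma:rotation}, and put
\[
\lambda_p := ((\mathrm{e}^{A_p})^* \Psi, 0) , \qquad h_p := \mathrm{id} .
\]
Then $\lambda_p \in \mathcal{P}$, and (i)--(iii) are clear. \qed

\subsection{Varying the Scaffold}
\label{subsec:scaffold}

Here we prove cases (c), (d) and~(e).

\begin{lemma} \label{lemma:fields}
There are $\CC^{k,\alpha}$ vector fields $v_1, \dots, v_m$ on~$M$, compactly supported near~$\partial X$ and normal to~$W$ along~$W$, with the following property. Let $h_p$ be diffeomorphisms, jointly $\CC^{2,\alpha}$ in~$p$ and the point, with $h_0 = \mathrm{id}$ and $\partial_{p_j} h_p|_{p=0} = v_j$. Then for $\Theta^0_p := h_p^* \Phi$, the map $T$ injects $\R^m$ into $\coker L$. If $\dim W \ge 4$, the $v_j$ vanish on~$X$.
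\end{lemma}

\begin{proof}
If $\dim W = 3$, then $W = \partial X$ and $\nu = 0$. Let $v_j$ extend the section $w_j$ of Section~\ref{subsec:spin7}. The submanifold $h_p(X)$ moves with velocity~$w_j$ in the direction~$p_j$, so the $j$-th column of~$T$ is $(Dw_j, 0)$. Now use \eqref{eq:w} and~\eqref{eq:independent}.

If $\dim W \ge 4$, extend $u$ to a vector field $\bar{u}$ that is normal to~$W$ along~$W$. Let $y_j$ be a function that vanishes on~$X$ and satisfies $\mathrm{d}y_j(v) = \varphi_j \, g(n, v)$ for $v \in N|_{\partial X}$, and put $v_j := y_j \bar{u}$. As $T$ depends only on the~$v_j$, we may compute it assuming that $h_p$ fixes $X$ pointwise. Then $X$ remains Cayley, with conormal~$u$, and
\[
g(H(0, \Theta^0_p), v) = g(u, \mathrm{d}h_p(v)) \qquad \text{for } v \in \nu .
\]
The derivative with respect to~$p_j$ is $g(u, \nabla_v v_j) = \varphi_j \, g(n, v)$. So the $j$-th column of~$T$ is $(0, \varphi_j n)$, and \eqref{eq:independent} applies.
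\end{proof}

Write $v_p := \sum_j p_j v_j$. Given $\lambda = (\Psi, t)$, extend $t$ to a compactly supported vector field $\bar{t}$ on~$M$ with $\norm{\bar{t}}_{\CC^{2,\alpha}} \le C \norm{t}_{\CC^{2,\alpha}}$. For $p$ in a small ball~$P$, put
\[
\lambda_p := (\Psi, t + v_p|_W) , \qquad h_p(z) := \exp_z \bigl( \bar{t}(z) + v_p(z) \bigr) .
\]
Then $\lambda_p \in \mathcal{P}$, and (i) and~(ii) hold. Let $\Theta^0$ be the family belonging to $\lambda = \lambda_0$, to which Lemma~\ref{lemma:fields} applies. As $\lambda \to \lambda_0$, the family $h_p^* \Psi$ stays bounded in $\CC^{1,\alpha}$ and converges uniformly to~$\Theta^0$. Hence it converges in $\CC^{1,\beta}$, which gives~(iii). \qed

\subsection{Torsion-Free Spin(7)-Structures}
\label{subsec:torsion-free}

Here we prove case~(f). Let $\psi_p$ be the time-one flow of~$v_p$, and put $\Theta^0_p := \psi_p^* \Phi$, $\lambda_p := (\psi_p^* \Psi, 0)$ and $h_p := \mathrm{id}$. Lemma~\ref{lemma:fields} applies to~$\Theta^0$, and pull-backs of torsion-free structures are torsion-free. If $k = \infty$, then (i)--(iii) are clear.

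If $k < \infty$, condition~(i) needs an adjustment, because flows do not act continuously on H\"older spaces. The metric $g_\Psi$ is Ricci-flat \cite{Joy00}. By \cite{DK81}, its harmonic coordinates are of class $\CC^{k+1,\alpha}$ and $g_\Psi$ is smooth in them. So is the parallel form~$\Psi$. In the definition of~$\lambda_p$, replace the $v_j$ by compactly supported fields that are smooth in this atlas and close enough to the $v_j$ in $\CC^{2,\gamma}$, where $\beta < \gamma < \alpha$. Then (iii) persists. Moreover, $\psi_p^* \Psi \to \Psi$ smoothly in the harmonic atlas, and hence in $\CC^{k,\alpha}$ in the original one. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Remark about Scaffolds of Dimension Three}
\label{subsec:dim3}

If $\dim W = 3$, the condition $t|_{\partial X} = 0$ forces $W_t = W$. Finiteness of the moduli space then amounts to the rigidity of~$X$ itself, which was observed in \cite[Section~4.3]{Ohs14}. In our terms, for smooth data and connected~$X$, an element of $\ker L$ satisfies $D\sigma = 0$ and vanishes on~$\partial X$. So it is zero by unique continuation for operators of Dirac type \cite{BW93}. Hence $L$ is bounded below, and Lemma~\ref{lemma:approx} shows that $s = 0$ is an isolated solution.

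\section{Example}
\label{sec:example}

In this section we exhibit the mechanism of Proposition~\ref{prop:key} in flat space. Write $\R^8 = \R^4 \times \R^4$ with coordinates $(x, y)$, where $\{y = 0\}$ is a Cayley plane. Let $X$ be the unit ball in this plane and $W := \partial X$. For a smooth function $\varphi$ on~$S^3$, let
\[
W' := \{ (x, 0, 0, 0, \varphi(x)) : x \in S^3 \} .
\]
Suppose that $Y$ is a compact, connected Cayley submanifold with $\partial Y = W'$. As $Y$ is minimal, the functions $y_1$, $y_2$ and $y_3$ are harmonic on~$Y$. They vanish on~$\partial Y$, and hence on~$Y$. The only Cayley plane in $\{y_1 = y_2 = y_3 = 0\}$ is $\{y = 0\}$, so $y_4$ is constant on~$Y$. Thus $W'$ bounds no such~$Y$ unless $\varphi$ is constant.

The corollary in \cite[Section~4.7]{Ohs14} asserts that a non-degenerate~$X$ persists under all small perturbations. This example and Theorem~\ref{thm:main} show that the assertion does not hold as stated. The proof given there produces a solution of the auxiliary second-order problem, and that solution need not be Cayley. The genericity theorems of \cite{Ohs14} do not depend on the corollary.

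\end{document}
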